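\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Qbar}{\overline{\Q}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Isom}{\mathrm{Isom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Hsu's non-principality theorem for the Eisenstein ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Fix a prime $p\geq 5$. We show that the Eisenstein ideal of weight 2 and level $\Gamma_0(N)$ is not locally principal if $N$ has at least three distinct prime factors, one of which is $-1$ modulo $p$. This contains a theorem of Hsu for squarefree $N$ and removes its numerical hypothesis. The proof consists of a parity argument on the supersingular isogeny graph, the trace of one Frobenius element, and Nakayama's lemma.
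\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $p\geq5$ be a prime, and let $\T_\Z$ be the ring generated by the Hecke operators $T_\ell$, for primes $\ell\nmid Np$, on the space $S_2(N)$ of weight 2 cusp forms for $\Gamma_0(N)$. The Eisenstein ideal $J_\Z\subseteq\T_\Z$ is generated by the elements $T_\ell-1-\ell$. Put
\[\T=\T_\Z\otimes\Z_p,\qquad J=J_\Z\T,\qquad \m=J+p\T.\]
If $\m\neq\T$, then $\m$ is maximal, and the localization $\T_\m$ is the completion of $\T_\Z$ at $(p,J_\Z)$.

Mazur \cite{Maz} proved that the Eisenstein ideal of prime level is locally principal. Hsu \cite[Theorem 1.1]{Hsu} showed that this fails at many squarefree levels.

\begin{theorem}[Hsu]\label{hsu}
Suppose that $N=q_1\cdots q_t$ is squarefree and prime to $p$, that no $q_i$ is $1$ modulo $p$, and that $q_1,\dots,q_s$ are $-1$ modulo $p$, where $1\leq s\leq t$. Put $\eta(N)=\prod_{i=1}^t(q_i^2-1)$. Then $J_\Z$ fails to be locally principal whenever $s\cdot2^{t-2}>\val_p(\eta(N))$.
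\end{theorem}

Her proof compares the total depth of Eisenstein congruences with the index of $J$, by a criterion of Berger, Klosin, and Kramer \cite{BKK}. The index is bounded above using work of Berger--Klosin \cite{BK19} on Selmer groups and the Main Conjecture of Iwasawa theory. The depth is bounded below by counting the newforms supplied by a theorem of Ribet--Yoo \cite{Yoo}, which rests on the geometry of Shimura curves.

We prove a stronger statement without using any of these results.

\begin{theorem}\label{main}
Let $N$ be a positive integer divisible by three distinct primes $q,r_1,r_2$, with $q\equiv-1\pmod p$. Then $\m$ is maximal and $J\T_\m$ is not principal. In particular, $J_\Z$ is not locally principal.
\end{theorem}

Theorem \ref{hsu} follows at once: its hypotheses give $s\cdot 2^{t-2}>\val_p(\eta(N))\geq s$, so $t\geq3$, and we may take $q=q_1$.

To prove Theorem \ref{main}, we look only at the newforms of levels $qr_1$ and $qr_2$ with $a_q=-1$. Each of the two levels carries an Eisenstein congruence modulo $q+1$ (Proposition \ref{congruence}), and the two together carry no deeper one (Proposition \ref{frobenius}). If the Eisenstein ideal were principal, Nakayama's lemma would force the two levels to have the same local Hecke algebra, contrary to multiplicity one. The results we quote are general facts about weight 2 forms: Atkin--Lehner theory, the Weil bound, Eichler's correspondence, and the Galois representation of a newform with its shape at a prime exactly dividing the level.

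Several ideas come from earlier work. Modulo $p$, the congruence at level $qr_i$ is due to Ribet \cite[Theorem 2.2(2)]{Yoo}, and the number $q+1$ already appears in his calculation with component groups. We follow Martin \cite{Mar} in looking for a quaternionic form congruent to the constant function. He finds one from the mass formula; to prescribe $a_q=-1$, we use instead a graph argument of the kind familiar from Ihara's lemma for definite quaternion algebras (cf.\ \cite[\S3]{Rib}). Read modulo $p$, our trace calculation is the usual reason why an Eisenstein newform with $a_q=-1$ requires $q\equiv-1$ (cf.\ \cite[Theorem 1.2(3)]{Yoo}). Lemma \ref{nakayama} is a variant of an isomorphism criterion of Berger--Klosin \cite{BK13}.

Among related results, Ohta \cite{Oht} computes the index of the Eisenstein ideal with fixed Atkin--Lehner signs. For certain signs, Wake and Wang-Erickson \cite{WWE} find its exact number of generators by proving $R=\T$ theorems. Lang, Pollack, and Wake \cite{LPW} produce Eisenstein congruences by modular representation theory.

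Section \ref{algebra} contains the one lemma we need from commutative algebra, Section \ref{proofs} the proof of Theorem \ref{main}, and Section \ref{examples} some examples.

\section{A commutative algebra preliminary}\label{algebra}

\begin{lemma}\label{nakayama}
Let $K\subseteq I$ be proper ideals of a Noetherian local ring $A$. If $I$ is principal and some element of $I$ is a non-zero-divisor on $A/K$, then $K=0$.
\end{lemma}

\begin{proof}
Write $I=xA$. Since $x$ divides a non-zero-divisor on $A/K$, it is one itself. Every element of $K$ has the form $xy$, and then $y\in K$. Thus $K=xK$, and $K=0$ by Nakayama's lemma.
\end{proof}

\section{Congruences at two levels: Proof of the main result}\label{proofs}

Throughout this section $q$ is a prime with $q\equiv-1\pmod p$. We fix an isomorphism $\Qbar\simeq\mathbb{C}$.

\subsection{An Eisenstein congruence modulo $q+1$}\label{supersingular}
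Let $r\neq q$ be a prime. Let $X$ be the finite set of isomorphism classes of pairs $(E,C)$, where $E$ is a supersingular elliptic curve over $\overline{\F}_r$ and $C\subset E$ is a subgroup of order $q$. Let $M$ be the module of functions $X\to\Z_p$. For primes $\ell\neq r$, the commuting Hecke operators on $M$ are
\[(T_\ell h)(E,C)=\sum_{\#D=\ell,\ D\neq C}h\bigl(E/D,(C+D)/D\bigr),\]
where $D$ runs over subgroups of $E$. Write $U=T_q$. The constant function $\one$ satisfies $U\one=q\one$, and $T_\ell\one=(1+\ell)\one$ for $\ell\nmid qr$. We use Eichler's correspondence in the following form; see \cite[\S2]{Mes} and \cite[\S3]{Rib}, which treat the dual module of degree zero divisors on $X$.

\begin{theorem}[Eichler]\label{eichler}
As a module for the $T_\ell$ with $\ell\neq r$, including $U$, the space $(M/\Z_p\one)\otimes_{\Z_p}\Qbar$ is isomorphic to the subspace of $S_2(qr)$ spanned by the newforms of level $qr$ and by $g(z),g(qz)$ for the newforms $g$ of level $r$.
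\end{theorem}

On a newform $f$ of level $qr$, the operator $U$ acts by $a_q(f)=\pm1$. On the span of $g(z)$ and $g(qz)$, its eigenvalues are the roots of $Y^2-a_q(g)Y+q$, which have absolute value $\sqrt q$. This has two consequences. First, $-q$ is not an eigenvalue of $U$ on $M$. Second, if we put
\[L=\ker(U+1\colon M\to M),\qquad \Sigma=\{\text{newforms $f$ of level $qr$ with }a_q(f)=-1\},\]
then there is a Hecke-equivariant isomorphism
\begin{equation}\label{new}
L\otimes_{\Z_p}\Qbar\simeq\bigoplus_{f\in\Sigma}\Qbar f.
\end{equation}

\begin{proposition}\label{congruence}
There is a function $\phi\in L$ with $\phi\equiv\one\pmod{(q+1)M}$.
\end{proposition}

\begin{proof}
It suffices to find $h\in M$ with $(U+1)h=\one$, since then $\phi=\one-(q+1)h$ lies in $L$. For each supersingular curve $E$, define $\varepsilon_E\in M$ by $\varepsilon_E(E',C')=\#\Isom(E,E')$. Summing over isomorphism classes, we have
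\[\one=\sum_E\frac{\varepsilon_E}{\#\Aut(E)}.\]
As $\#\Aut(E)$ divides $24$ and $p\geq5$, we need only show that $2\varepsilon_E\in(U+1)M$ for every $E$.

We first claim that
\begin{equation}\label{edge}
\varepsilon_E+\varepsilon_{E/C}\in(U+1)M\qquad\text{for every }x=(E,C)\in X.
\end{equation}
Let $w$ be the involution $(E,C)\mapsto(E/C,E[q]/C)$ of $X$. If $h\circ w=h$, the definition of $U$ gives
\begin{equation}\label{sum}
((U+1)h)(E',C')=h(E',C')+\sum_{D\neq C'}h(w(E',D))=\sum_{D}h(E',D),
\end{equation}
where $D$ runs over the subgroups of $E'$ of order $q$. Put $\delta_x(y)=\#\Isom(x,y)$. Passing to the quotient gives injections $\Aut(x)\to\Aut(wx)\to\Aut(w^2x)\simeq\Aut(x)$, so these groups have the same order, and $\delta_x+\delta_{wx}$ is $w$-invariant. Moreover $\sum_D\delta_x(E',D)=\#\Isom(E,E')$, since an isomorphism $E\to E'$ carries $C$ to exactly one $D$. Hence \eqref{sum} gives $(U+1)(\delta_x+\delta_{wx})=\varepsilon_E+\varepsilon_{E/C}$, which proves \eqref{edge}.

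Now consider the graph on isomorphism classes of supersingular curves in which $E$ is adjacent to each $E/C$. Loops are allowed, and adjacency is symmetric by duality of isogenies. Every vertex $E$ lies on a closed walk of odd length. Indeed, otherwise we could define $\psi\in M$ by setting $\psi(E',C')=(-1)^n$ if there is a walk of length $n$ from $E$ to $E'$, and $\psi(E',C')=0$ if there is no walk. Then $\psi\neq0$ and $U\psi=-q\psi$, which we have excluded.

So choose a walk $E=E_0,E_1,\dots,E_n=E$ with $n$ odd. By \eqref{edge},
\[2\varepsilon_E=\sum_{j=0}^{n-1}(-1)^j(\varepsilon_{E_j}+\varepsilon_{E_{j+1}})\in(U+1)M.\qedhere\]
\end{proof}

\subsection{The index of the Eisenstein ideal}
Let $N,q,r_1,r_2$ be as in Theorem \ref{main}, and write $M_i,L_i,\Sigma_i$ for the objects of Section \ref{supersingular} with $r=r_i$. Since $qr_i$ divides $N$, Eq.~\eqref{new} shows that the operators $T_\ell$ make $L_i$ a $\T$-module. Let $R$ be the image of $\T$ in $\End_{\Z_p}(L_1\oplus L_2)$, and put
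\[I=JR,\qquad K_i=\mathrm{Ann}_R(L_i).\]
By \eqref{new}, for a sufficiently large finite extension $F/\Q_p$ we may regard $R$ as a subring
\begin{equation}\label{embed}
R\subset\prod_{f\in\Sigma_1\cup\Sigma_2}F,\qquad T_\ell=(a_\ell(f))_f.
\end{equation}

\begin{proposition}\label{frobenius}
The ideal $I$ contains $q+1$.
\end{proposition}

\begin{proof}
Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$, and let $\chi$ be the $p$-adic cyclotomic character. By \cite[Theorem 3.1]{DDT}, each $f\in\Sigma_1\cup\Sigma_2$ has a continuous representation $\rho_f\colon G\to\mathrm{GL}_2(F)$ with $\operatorname{tr}\rho_f(\mathrm{Frob}_\ell)=a_\ell(f)$ for $\ell\nmid Np$. Since $q\neq p$ exactly divides the level of $f$, the same theorem says that on a decomposition group at $q$,
\[\rho_f\simeq\begin{pmatrix}\lambda\chi&*\\0&\lambda\end{pmatrix},\qquad\lambda\text{ unramified},\quad\lambda(\mathrm{Frob}_q)=a_q(f)=-1.\]
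The continuous function
\[\theta\colon G\to\prod_fF,\qquad\theta(\sigma)=\bigl(\operatorname{tr}\rho_f(\sigma)-1-\chi(\sigma)\bigr)_f\]
sends $\mathrm{Frob}_\ell$ to $T_\ell-1-\ell\in I$ for all $\ell\nmid Np$. As $I$ is compact, the Chebotarev density theorem gives $\theta(G)\subseteq I$. At a lift of $\mathrm{Frob}_q$, the value of $\theta$ is $-2(q+1)$, and $2$ is a unit.
\end{proof}

\begin{corollary}\label{index}
We have $R/I\simeq\Z_p/(q+1)$, and $K_1,K_2\subseteq I$.
\end{corollary}

\begin{proof}
By Proposition \ref{congruence}, the image of the $R$-module $L_i$ in $M_i/(q+1)M_i$ contains $\one$. The action on this element defines a $\Z_p$-algebra homomorphism $R\to\Z_p/(q+1)$ that sends $T_\ell$ to $1+\ell$ and kills $K_i$. Since $R=\Z_p+I$ and $q+1\in I$, we obtain surjections
\[\Z_p/(q+1)\twoheadrightarrow R/I\twoheadrightarrow R/(I+K_i)\twoheadrightarrow\Z_p/(q+1).\]
Their composite is the identity, so each is an isomorphism.
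\end{proof}

\subsection{Failure of local principality}

\begin{proof}[Proof of Theorem \ref{main}]
Since $p\mid q+1$, Corollary \ref{index} gives $R/\m R=\F_p$. Hence $\m$ is maximal and $R_\m$ is a nonzero local ring. Suppose that $J\T_\m$ is principal; then so is $I_\m$. The rings $R/K_i\subseteq\End_{\Z_p}(L_i)$ are torsion-free, so $q+1\in I_\m$ is a non-zero-divisor on $(R/K_i)_\m$. As $K_i\subseteq I$, Lemma \ref{nakayama} gives
\[(K_1)_\m=(K_2)_\m=0.\]

On the other hand, the forms in $\Sigma_1$ and $\Sigma_2$ are new of different levels. By multiplicity one \cite[Theorem 4]{AL}, distinct newforms differ at infinitely many $a_\ell$. Thus $R$ separates the factors in \eqref{embed}, and $R\otimes_{\Z_p}\Qbar=\prod_f\Qbar$. In particular, this algebra contains the projections $e_1,e_2$ of $L_1\oplus L_2$ onto its summands. These are defined over $\Q_p$, so they lie in $R[1/p]$. For large $n$ we get
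\[p^n=p^ne_2+p^ne_1\in K_1+K_2.\]
Hence $p^n=0$ in $R_\m$. This is impossible, since $R_\m$ is nonzero and torsion-free.

Finally, a generator of $J_\Z$ localized at $(p,J_\Z)$ would generate $J\T_\m$, so $J_\Z$ is not locally principal.
\end{proof}

\begin{remark}
When $p\nmid N$, the proof applies unchanged if we add $T_p$ to the generators of $\T_\Z$ and $T_p-1-p$ to those of $J_\Z$.
\end{remark}

\section{Examples}\label{examples}

\subsection{Levels not covered by Theorem \ref{hsu}}
Take $p=5$. Theorem \ref{main} applies to $N=2\cdot3\cdot149$, where $s\cdot2^{t-2}=\val_5(\eta(N))=2$. It also applies to $N=2\cdot11\cdot19$, which has a prime factor congruent to $1$ modulo $p$, and to $N=2\cdot5\cdot19$, which is divisible by $p$.

\subsection{Two prime factors do not suffice}
Take $p=7$ and $N=2\cdot13$. The space $S_2(26)$ is spanned by two rational newforms, with $a_3=1$ and $a_3=-3$ \cite{Cre}. Only the second has $a_3\equiv1+3\pmod7$, and $\m$ is maximal by Proposition \ref{congruence}. So $\T_\m=\Z_7$, and $J\T_\m$ is principal.

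\end{document}
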